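\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Dispersion along a Chord and the Complexity of Randomized Volume Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many membership queries does a randomized algorithm need to estimate
the volume of a convex body in $\R^n$? Rademacher and Vempala showed that
the answer is $\Omega(n^2/\log n)$. We give a short, elementary proof of
a stronger bound: $n(n+1)/2$ queries are needed, even for ellipsoids and
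even for constant success probability. An algorithm that makes fewer
queries leaves a whole line of quadratic forms undetermined, and a
comparison of three points on this line shows that the determinant is
dispersed along it. The same comparison gives an $\Omega(n^2)$ bound for
parallelepipeds.
\end{abstract}

\section{Introduction}

Volume estimation is one of the rare problems for which we can prove both
that randomness helps and that its help has limits. The input is a convex
body $K\subseteq\R^n$, known through a \emph{membership oracle} that tells
whether a given point lies in $K$. The cost of an algorithm is the number
of points it tests. Deterministic algorithms of polynomial cost can be
wrong by an exponential factor \cite{El,BF}. Dyer, Frieze and Kannan
\cite{DFK} showed that randomized ones can achieve any fixed relative
error, and about $n^3$ queries are now known to suffice \cite{CV,LPST}.

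The limit was found by Rademacher and Vempala. Write $B_n$ for the
Euclidean unit ball. Their main theorem is the following.

\begin{theorem}[\cite{RV}]\label{thm:RV}
For some constant $c>0$, estimating the volume of convex bodies
$B_n\subseteq K\subseteq O(n^8)B_n$ to relative error $c$, with success
probability $1-1/n$, takes $\Omega(n^2/\log n)$ membership queries.
\end{theorem}

Their argument uses a random parallelepiped, and its core is the
statement that the determinant is dispersed on most parts of a partition
of matrices into product sets. It relies on estimates for random matrices
and on a planar construction carried out for every pair of rows.
Recently, Vempala \cite{Vem} obtained a bound of $\Omega(n^2/\log^2 n)$
for optimization, sampling and volume. That proof also works with product
partitions, and it controls the sign of the determinant by an induction
on relative entropy that uses a Brascamp--Lieb inequality. These are the
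two earlier proofs of a nearly quadratic bound that we know of.

Here we prove Theorem~\ref{thm:RV}, without the logarithmic loss, using
only Fubini's theorem and the diagonalization of a symmetric matrix. The
body is an ellipsoid $\{x: x^TMx\le 1\}$, where $M$ is uniform among
positive definite matrices of trace less than $1$. A query reveals at
most one linear function of $M$. So with fewer than $n(n+1)/2$ queries,
the algorithm cannot do better than to confine $M$ to a chord of this set
of matrices. Every such chord ends at a singular matrix, and this forces
the determinant to vary along it by a constant factor.

Several ingredients have precedents. Ellipsoids are the hard instances
in the linear quantum lower bounds for optimization \cite{Aug} and volume
\cite{Zhang}. Nearly singular random positive definite matrices were used
by Braverman, Hazan, Simchowitz and Woodworth \cite{BHSW} to prove linear
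bounds for matrix--vector queries. Slicing a convex set of inputs by
adaptive linear queries is a standard device of information-based
complexity; see Krieg, Novak and Ullrich \cite{KNU} for a recent use with
uniform inputs. Inequality \eqref{eq:three} below is a discrete form of a
fact from interior-point theory, that the Dikin ellipsoid of $-\log\det$
stays inside the semidefinite cone \cite{NN}. The strengthened oracle and
the counting of parts in Section~\ref{sec:par} are taken from \cite{RV}.
To our knowledge, the use of a single chord to obtain a volume lower
bound is new.

\section{Results}

\subsection{Complexity lower bounds}

We call $V$ a \emph{correct estimate} of a positive quantity $v$ if
$\frac{29}{30}v\le V\le\frac{31}{30}v$.

\begin{theorem}[volume]\label{thm:volume}
Suppose that a randomized algorithm, given a membership oracle for any
ellipsoid $K$ with $B_n\subseteq K\subseteq 4n^{3/2}B_n$, outputs a
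correct estimate of $\vol(K)$ with probability at least $3/4$. Then it
makes at least $n(n+1)/2$ queries in the worst case.
\end{theorem}

For $n\ge4$ we have $1-1/n\ge 3/4$ and $4n^{3/2}\le n^8$, so this implies
Theorem~\ref{thm:RV} with $c=1/30$. The proof is in
Section~\ref{sec:volume}.

Rademacher and Vempala also state their bound for parallelepipeds, as a
result about determinants. This version needs one more argument, which we
give in Section~\ref{sec:par}. It is not used for
Theorem~\ref{thm:volume}.

\begin{theorem}[determinant]\label{thm:det}
Let $n\ge14$. Consider $n\times n$ matrices $A$ whose entries lie in
$[-1,1]$ and whose singular values are at least $2^{-12}n^{-7}$, accessed
by queries of the form ``is $\norm{Ax}_\infty\le1$?''. A randomized
algorithm that, for every such $A$, outputs a correct estimate of
$\abs{\det A}$ with probability at least $3/4$ makes at least $n^2/16$
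queries in the worst case. The same holds for estimating
$2^n/\abs{\det A}$, the volume of $\{x:\norm{Ax}_\infty\le1\}$.
\end{theorem}

After dilation by $\sqrt n$, these parallelepipeds lie between $B_n$ and
$2^{12}n^8B_n$, so they meet the roundness condition of
Theorem~\ref{thm:RV}.

\subsection{Dispersion of the determinant}

Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices. We
identify it with $\R^N$, $N=n(n+1)/2$, using the entries on and above the
diagonal.

\begin{definition}
Let $\T_n=\{M\in\Sym_n: M\succ0,\ \tr M<1\}$. A \emph{chord} of $\T_n$ is
a nonempty intersection of $\T_n$ with a line.
\end{definition}

The set $\T_n$ is open and convex. Its members have eigenvalues in
$(0,1)$, and hence entries in $(-1,1)$. Both lower bounds come from the
following lemma.

\begin{lemma}[chord]\label{lem:chord}
For every chord of $\T_n$ and every $u>0$, the matrices $M$ with
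$\det M\notin[u,1.15u]$ make up at least a third of the length of the
chord.
\end{lemma}

\section{Preliminaries}

Algorithms may be adaptive. As usual, their queries and outputs are Borel
functions of their random bits and of earlier answers. We may assume that
their estimates are positive.

\subsection{Yao's lemma}

We use the averaging principle of \cite{Yao} in this form.

\begin{lemma}\label{lem:yao}
Suppose that a random input violates the promise of a problem with
probability at most $1/16$, and that every deterministic algorithm with
at most $q$ queries errs on it with probability more than $5/16$. Then no
randomized algorithm with at most $q$ queries succeeds with probability
at least $3/4$ on every promised input.
\end{lemma}

\begin{proof}
Take such an algorithm, and make it stop after $q$ queries on the other
inputs too. On the random input it errs with probability at most
$1/4+1/16=5/16$. Some fixed choice of its random bits does at least as
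well, a contradiction.
\end{proof}

\subsection{The input distribution}

\begin{lemma}\label{lem:eig}
If $M$ is uniform in $\T_n$ and $0<\delta<1/n$, then
$\Pr(\lambda_{\min}(M)\le\delta)\le n^3\delta$.
\end{lemma}

\begin{proof}
The members of $\T_n$ with $\lambda_{\min}>\delta$ form the set
$\delta I+(1-n\delta)\T_n$. Its probability is
$(1-n\delta)^N\ge1-nN\delta\ge1-n^3\delta$.
\end{proof}

\section{Complexity of randomized volume algorithms}\label{sec:volume}

We start with the chord lemma. The idea is that among three points of the
chord, spaced a third of its length apart, the middle determinant is
noticeably larger than the geometric mean of the other two.

\begin{proof}[Proof (of Lemma~\ref{lem:chord})]
Each endpoint of the chord is on the boundary of $\T_n$, so it is
singular or has trace $1$. They cannot both have trace $1$, since then
the whole chord would. Let $M_0$ be a singular endpoint, and write the
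chord as $M_t=M_0+tD$, $0<t<1$.

Fix $t\in(0,1/3)$ and put $M=M_{t+1/3}$. Let $\lambda_1,\dots,\lambda_n$
be the eigenvalues of the symmetric matrix $\frac13M^{-1/2}DM^{-1/2}$.
The matrices $M_t=M-D/3$ and $M_{t+2/3}=M+D/3$ are positive definite, so
$\abs{\lambda_i}<1$ for all $i$. The matrix $M_0=M-(1+3t)D/3$ is
singular, so some $\lambda_i$ equals $1/(1+3t)$. Therefore
\begin{equation}\label{eq:three}
\frac{\det M_t\cdot\det M_{t+2/3}}{(\det M_{t+1/3})^2}
=\prod_{i=1}^n(1-\lambda_i^2)\le1-\frac1{(1+3t)^2}<\frac34 .
\end{equation}
If all three determinants were in $[u,1.15u]$, the left side would be at
least $1.15^{-2}>3/4$. So for every $t\in(0,1/3)$, at least one of the
parameters $t$, $t+1/3$, $t+2/3$ gives a determinant outside this
interval. The set of such parameters thus has measure at least $1/3$.
\end{proof}

Next we pass from chords to algorithms. A \emph{linear query} to
$M\in\Sym_n$ names a linear function $\varphi:\Sym_n\to\R$ and receives
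the exact value $\varphi(M)$.

\begin{lemma}[slicing]\label{lem:slice}
Suppose that a deterministic algorithm makes at most $q$ linear queries
to $M$ and outputs $u(M)>0$. Let $W$ be the set of $M\in\T_n$ with
$\det M\notin[u(M),1.15u(M)]$. Then for every affine subspace
$L\subseteq\Sym_n$ of dimension $k>q$,
\[
\vol_k(W\cap L)\ge\tfrac13\vol_k(\T_n\cap L).
\]
\end{lemma}

\begin{proof}
We use induction on $q$. If the algorithm makes no query, then $u$ is
constant. Partition $L$ into parallel lines, apply Lemma~\ref{lem:chord}
to each line that meets $\T_n$, and integrate.

Otherwise, let $\varphi$ be the first query. Partition $L$ into parallel
affine subspaces of dimension $k-1$ on each of which $\varphi$ is
constant. On each of them the first answer is fixed, so the algorithm
agrees with one that makes at most $q-1<k-1$ queries. Apply the inductive
hypothesis to each of them and integrate.
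\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $M$ be uniform in $\T_n$, and let $K=\{x:x^TMx\le1\}$. Then
$B_n\subseteq K$. By Lemma~\ref{lem:eig} with $\delta=1/(16n^3)$, we also
have $K\subseteq4n^{3/2}B_n$, except with probability at most $1/16$.

Consider a deterministic algorithm that makes at most $N-1$ membership
queries and outputs $V$. A membership query $x$ can be answered with the
single linear query $M\mapsto x^TMx$. Since
$\vol(K)=\vol(B_n)/\sqrt{\det M}$, the estimate $V$ is correct only if
\[
u\le\det M\le\Bigl(\frac{31}{29}\Bigr)^2u<1.15u,
\qquad\text{where } u=\Bigl(\frac{29\vol(B_n)}{30V}\Bigr)^2 .
\]
By Lemma~\ref{lem:slice} with $L=\Sym_n$, the algorithm errs with
probability at least $1/3>5/16$. The theorem follows from
Lemma~\ref{lem:yao}.
\end{proof}

\section{Lower bound for parallelepipeds}\label{sec:par}

A query to a parallelepiped involves all rows of its matrix, and one
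linear query no longer suffices to answer it. We therefore hide a small
multiple of $M$ as the difference of two much larger matrices $X$ and
$Y$, placed in different rows. After few queries, $X$ typically still has
one direction in which it can move far. Moving it in that direction, with
$Y$ fixed, takes $M$ across an entire chord.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $m=\lfloor n/2\rfloor$ and $d=m(m+1)/2$, so that $d\ge28$ and
$(n^2-1)/8\le d\le n^2/4$. Write $\norm{X}_{\max}$ for the largest
absolute value of an entry of $X$, and set
\[
\rho=\frac1{4\sqrt n},\qquad \tau=\frac1{100d},\qquad
\eta=\frac{\rho\tau}{2}.
\]
Let $(X,Y)$ be uniform in the convex set
\[
\Omega=\bigl\{(X,Y)\in\Sym_m\times\Sym_m:\
\norm{X}_{\max}\le\tfrac12,\ Y-X\in\eta\T_m\bigr\}\subseteq\R^{2d}.
\]
Then $X$ is uniform in a cube of side $1$, and $M=(Y-X)/\eta$ is uniform
in $\T_m$. The input is
\[
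A=\begin{pmatrix}I&X\\ I&Y\end{pmatrix}
=\begin{pmatrix}I&0\\ I&I\end{pmatrix}
\begin{pmatrix}I&0\\ 0&\eta M\end{pmatrix}
\begin{pmatrix}I&X\\ 0&I\end{pmatrix},
\]
extended by a $1\times1$ diagonal block equal to $1$ if $n$ is odd. Its
entries lie in $[-1,1]$, and $\det A=\eta^m\det M$. By
Lemma~\ref{lem:eig}, with probability at least $15/16$ we have
$\lambda_{\min}(M)>1/(16m^3)$. In that case the factorization gives, in
operator norm,
\[
\norm{A^{-1}}\le(1+\norm{X})\cdot\frac{16m^3}{\eta}\cdot2
\le n\cdot2n^3\cdot200n^{5/2}\cdot2\le2^{12}n^7 .
\]
So the promise fails with probability at most $1/16$.

Fix a deterministic algorithm with at most $d/2$ queries. As in
\cite{RV}, we let the oracle accompany each negative answer with the
first violated inequality among the $2n$ inequalities
$\pm A_i\cdot x\le1$, where $A_i$ is the $i$th row. The sequences of
answers divide $\Omega$ into at most $(2n+1)^{d/2}$ parts, and the output
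is constant on each part. Each of these inequalities is affine in the
input, and none involves both $X$ and $Y$. Hence every part is a convex
set of the form
\[
S=\{(X,Y)\in P\times Q:\ Y-X\in\eta\T_m\},
\]
where $P,Q\subseteq\Sym_m$ are convex and the condition
$\norm{X}_{\max}\le1/2$ is included in $P$.

Call $S$ \emph{wide} if it contains two points $z\pm h$, where $h=(H,H')$
and $\norm{H}_{\max}>\rho$. In any other part, $X$ is confined to a cube
of side $2\rho$. The parts that are not wide therefore have total
probability at most
\[
(2n+1)^{d/2}(2\rho)^d=\Bigl(\frac{2n+1}{4n}\Bigr)^{d/2}
\le\Bigl(\frac34\Bigr)^{14}<0.02 .
\]

\medskip\noindent\emph{Claim:} The algorithm errs on at least a $0.98/3$
fraction of every wide part $S$.

\medskip\noindent\emph{Proof of Claim:} Let
$S'=\tau z+(1-\tau)S\subseteq S$. Then
$\vol(S')=(1-\tau)^{2d}\vol(S)\ge0.98\vol(S)$. Take $(X,Y)\in S'$. By
convexity, $(X,Y)+th\in S$ whenever $\abs t\le\tau$. In particular,
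\begin{equation}\label{eq:move}
(X+tH,Y)\in P\times Q\qquad\text{for }\abs t\le\tau .
\end{equation}
Let $\ell$ be the line $\{(X+tH,Y):t\in\R\}$. Suppose that
$Y-X-tH\in\eta\T_m$. Since $Y-X\in\eta\T_m$ as well, we get
$\abs t\rho\le\norm{tH}_{\max}<2\eta=\rho\tau$. By \eqref{eq:move}, the
point $(X+tH,Y)$ is then in $S$. Thus, as the input runs over
$S\cap\ell$, the matrix $M$ runs affinely over an entire chord of $\T_m$.

The output is constant on $S$. Whether it estimates $\abs{\det A}$ or
$2^n/\abs{\det A}$, it is correct only when $\det M$ lies in a fixed
interval $[u,\frac{31}{29}u]$. By Lemma~\ref{lem:chord}, the algorithm
errs on at least a third of $S\cap\ell$, and this set contains
$S'\cap\ell$. Integrating over all lines in direction $(H,0)$ that meet
$S'$ shows that it errs on a subset of $S$ of volume at least
$\vol(S')/3$. This proves the claim.

\medskip
Altogether the algorithm errs with probability at least $0.98^2/3>5/16$.
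By Lemma~\ref{lem:yao}, a randomized algorithm needs more than
$d/2\ge(n^2-1)/16$ queries, and hence at least $n^2/16$.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:volume} applies to algorithms that make
arbitrary linear queries to $M$. In that model the bound is exact,
because $n(n+1)/2$ such queries determine $M$.

Coarser estimates are also hard. Let $F\ge2$ and $\epsilon=F^{-8}/6$.
Knowing $\vol(K)$ to within a factor $F$ confines $\det M$ to an interval
$[u,F^4u]$. The ratio in \eqref{eq:three} is at most $6t$, which is less
than $F^{-8}$ for $t<\epsilon$. So Lemmas~\ref{lem:chord}
and~\ref{lem:slice} hold with $F^4$ in place of $1.15$ and $\epsilon$ in
place of $1/3$. Taking $\delta=\epsilon/(2n^3)$ in Lemma~\ref{lem:eig},
we see that a randomized algorithm with fewer than $N$ queries errs with
probability at least $\epsilon/2$ on some ellipsoid between $B_n$ and
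$4F^4n^{3/2}B_n$. If an algorithm succeeds with probability $2/3$, the
median of $O(\log F)$ independent runs errs with probability less than
$\epsilon/2$. Hence approximating the volume of these ellipsoids to
within a factor $F$ takes $\Omega(n^2/\log F)$ queries.

Our argument avoids the dispersion lemma of \cite{RV} for general product
sets. It does not reprove that lemma, nor the results of \cite{RV} on
lengths and on the variance of polytopes.

Finally, a gap remains between $n^2$ and the nearly cubic upper bound. A
nearly cubic lower bound is known for isotropic rounding \cite{LPST}, but
we know of none for volume. Ellipsoids with polynomially bounded
roundness cannot supply one, since $O(n^2\log n)$ membership queries
recover their matrices to inverse polynomial accuracy by bisection along
rays.

\end{document}
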